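\documentclass[12pt,a4paper]{iopart}
\usepackage{mathrsfs}
\usepackage{iopams}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scri}{\mathscr{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\News}{\mathcal{N}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Convergent and divergent expansions of Schwarzschild waves]{The conformally invariant wave equation near the cylinder at spacelike infinity: Convergent and divergent expansions of Schwarzschild waves at null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the conformally invariant wave equation on a Schwarzschild background of mass $M>0$ develop logarithmic singularities where the cylinder at spacelike infinity meets future null infinity. In Class.\ Quantum Grav.\ {\bf 35}, 065015 (2018), the first of these terms were computed and traced numerically along null infinity. We treat all orders at once, for every angular mode and for all initial data that are analytic at spacelike infinity. An exact integral representation shows that the Taylor series at the cylinder converges uniformly up to null infinity. In contrast, the polyhomogeneous expansion at null infinity generically diverges. We prove a necessary and sufficient condition for its convergence in terms of the outgoing radiation, and we find the exact factorial growth of the logarithmic coefficients when the condition fails. If the data are power series in the inverse areal radius that converge for radii larger than $8M$, then the expansion converges only in the absence of outgoing radiation, and it is free of logarithms only for static data. For such data, this proves a conjecture of Frauendiener and Hennig, with no assumption at past null infinity. We also show that the conjecture is false without a restriction on the radius of convergence.
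\end{abstract}

\section{Introduction\label{sec:intro}}

This paper is concerned with the two series that are commonly used to describe a massless field near infinity: the Taylor expansion at spacelike infinity, and the expansion in powers and logarithms of the inverse radius at future null infinity $\Scri^+$. We want to know whether they converge if the initial data are analytic. For the conformally invariant wave equation on a Schwarzschild background, the two series turn out to behave in opposite ways.

The geometric setting is due to Friedrich~\cite{Friedrich1998,Friedrich2004}, who resolved spacelike infinity into a cylinder $I$ that touches $\Scri^\pm$ at the critical sets $I^\pm$. Along $I$, the Taylor coefficients of a field obey transport equations. These degenerate at $I^\pm$ and produce logarithms there, unless the initial data satisfy a sequence of regularity conditions. Imposing all conditions at \emph{both} critical sets can be very restrictive. For time-symmetric, conformally flat vacuum data, for example, it forces agreement with Schwarzschild data at every order~\cite{ValienteKroon2010}.

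For scalar waves on Schwarzschild, the regularity conditions at $I^+$ were studied by Frauendiener and Hennig, first in spherical symmetry~\cite{FH2017} and then for general modes~\cite{FH2018}. The latter paper lists the conditions up to fourth order for the five lowest modes, and it gives numerical evidence that the logarithms are present all along $\Scri^+$. In~\cite{FH2017} it was conjectured that the multiples of a static solution are the only spherically symmetric solutions without singularities. Extensions of these investigations to the Kerr background and to characteristic data can be found in~\cite{HennigMacedo,Hennig2023}.

A rigorous theory of \emph{asymptotic} expansions is by now available. Mason and Nicolas~\cite{MasonNicolas} characterised finite Sobolev regularity at $\Scri^+$ in terms of Cauchy data. Kehrberger~\cite{Kehrberger} computed the first logarithmic terms for fixed modes, and complete polyhomogeneous expansions were established for large classes of equations by Baskin, Vasy and Wunsch~\cite{BVW}, Hintz and Vasy~\cite{HintzVasy}, and Kadar and Kehrberger~\cite{KadarKehrberger}. These results control the remainder after any fixed number of terms, but not the behaviour of the terms at large order. Convergence was discussed by Valiente Kroon~\cite{ValienteKroon2000} for characteristic problems, where the logarithmic terms are prescribed as data. To our knowledge, it has not been decided for the logarithms that are generated at $I^+$.

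We obtain three results. Firstly, the series at the cylinder converges uniformly up to $\Scri^+$, and a solution that satisfies all regularity conditions is analytic at $I^+$ (Theorem~\ref{thm:rep}). Secondly, the expansion at $\Scri^+$ converges if and only if certain contour integrals of the outgoing radiation vanish (Theorem~\ref{thm:div}). For all data outside a hyperplane, its $k$th logarithmic term behaves like $k!\,(-M/R)^k\ln R$, where $R$ is the areal radius. Thirdly, for data with a sufficiently large radius of convergence, which include all examples in~\cite{FH2018}, every radiating solution has a divergent expansion, and regularity at $I^+$ \emph{alone} implies staticity (Theorem~\ref{thm:static}). Along the way, we confirm the propagation of the leading singularity that was observed in~\cite{FH2018}. Statements of that last type are already contained in~\cite{Kehrberger,KadarKehrberger}.

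The method is to continue the solution around $\Scri^+$ in the complex domain. The resulting discontinuity is always a convergent series. Because of the mass, however, it is not the logarithmic part of the solution itself, but the average of that part over an imaginary time interval of length $4\pi M$. Undoing this average causes the divergence, in the same way as for the Euler--Maclaurin series.

After fixing coordinates in Sec.~\ref{sec:coords}, we determine the formal structure of the solutions in Sec.~\ref{sec:cylinder} and derive the integral representation in Sec.~\ref{sec:log}. Sec.~\ref{sec:formal} deals with a family of separable solutions, which govern the large-order behaviour found in Sec.~\ref{sec:div}. The conjecture from~\cite{FH2017} is the subject of Sec.~\ref{sec:static}, and we close with some remarks in Sec.~\ref{sec:discussion}.

\section{Coordinates and wave equation\label{sec:coords}}

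We choose units with $2M=1$. In terms of the Schwarzschild coordinates $t$ and $R$, let
\begin{equation}
 x=1/R,\quad R_*=R+\ln(R-1),\quad u=t-R_*.
\end{equation}
The conformal factor used in~\cite{FH2018} equals $x$, so that the conformal field is $R$ times the physical one. Its coefficient $\psi$ with respect to a fixed spherical harmonic $Y_{lm}$ satisfies
\begin{equation}\label{eq:wave}\fl
 \psi_{,tt}-\psi_{,R_*R_*}+V\psi=0,\quad V=(1-x)(\lambda x^2+x^3),\quad\lambda:=l(l+1).
\end{equation}
We label each outgoing null ray by the value $p$ of $x$ at which it meets $t=0$, and we put
\begin{equation}\label{eq:coords}
 x=p\sigma,\quad z=\ln\sigma,\quad u=-\frac1p+\ln p-\ln(1-p).
\end{equation}
Then $p$ and $1-\sigma$ are the coordinates of~\cite{HennigMacedo,Hennig2023}. The initial slice is $\sigma=1$, the cylinder is $p=0$, and $\Scri^+$ is $\sigma=0$. The Killing vector $\partial_t$, which is the $u$-derivative at fixed $x$, becomes
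\begin{equation}\label{eq:du}
 \partial_u=p(1-p)(p\partial_p-\partial_z),
\end{equation}
and the wave equation takes the form
\begin{equation}\label{eq:main}
 2\partial_u\partial_z\psi+x\left[\partial_z(\partial_z+1)-\lambda\right]\psi-x^2(\partial_z+1)^2\psi=0.
\end{equation}
An important role will be played by the combination
\begin{equation}\label{eq:w}\fl
 w:=u-\ln x=-\frac1p-\ln(1-p)-z,\qquad \partial_uw=1,\quad\partial_zw=-1.
\end{equation}

The coordinates $(\tau,\rho)$ of~\cite{Friedrich2004,FH2018} are related to ours by
\begin{equation}\label{eq:FH}
 p=\frac{4\rho}{(1+\rho)^2},\quad \sigma=(1-\tau)\frac{(1+\rho)^2}{[1+\rho(1-\tau)]^2}.
\end{equation}
This transformation is biholomorphic near the cylinder, and $z-\ln(1-\tau)$ is holomorphic there. Hence the two Taylor expansions
\begin{equation}\label{eq:Taylor}
 \psi=\sum_{n=0}^\infty\rho^n\psi_n(\tau)=\sum_{n=0}^\infty p^n\varphi_n(z)
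\end{equation}
have their first logarithmic term at the same order $n$. The \emph{regularity conditions} of~\cite{FH2018} state that $\psi_0,\psi_1,\dots$ contain no such terms.

Throughout, we work in the domain $0\le\tau\le1$, $0\le\rho\le\rho_\mathrm{max}<1$, and we assume that the data $\psi$, $\psi_{,\tau}$ at $\tau=0$ are smooth, and \emph{analytic at $\rho=0$}. Complex values are allowed. By \eref{eq:du}, this class of solutions is preserved by $\partial_u$, which raises the order in $p$ by at least one. The letter $C$ denotes constants that may depend on $l$ and on the solution, and that may change from line to line.

\section{Behaviour near the cylinder\label{sec:cylinder}}

We first continue $\psi$ to complex values of $z$. After division by $p$, the coefficient of $\psi_{,zz}$ in \eref{eq:main} is $\sigma-2+p(2-\sigma^2)$. For $z$ near a compact convex subset $\mathcal K\ni0$ of the half-plane $\re z<\ln2$ and small $|p|$, the equation is therefore of Cauchy--Kovalevskaya type with respect to $z$. For a linear equation of this type, the domain of existence depends only on the polydisc in which the data and coefficients are holomorphic, and on bounds for the coefficients. Here $\partial_p$ occurs only in the combination $p\partial_p$, so these bounds are unaffected when a small disc in $p$ is rescaled to the unit disc. Hence there is a $\delta>0$ such that, for every small $\eps$, data at $z_0\in\mathcal K$ that are holomorphic for $|p|<\eps$ give a solution for $|z-z_0|<\delta$, $|p|<\delta\eps$. After finitely many steps we conclude that
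\begin{equation}\label{eq:CK}\fl
 \sum_np^n\varphi_n(z)\ \textrm{converges uniformly for}\ z\in\mathcal K,\ |p|\le\eps_{\mathcal K},\quad\textrm{with some}\ \eps_{\mathcal K}>0.
\end{equation}
The local solutions fit together because their coefficients solve the linear ODEs
\begin{equation}\fl
 \left[2(n-\partial_z)\partial_z+\sigma(\partial_z^2+\partial_z-\lambda)\right]\varphi_n
 =\left[2(n-1-\partial_z)\partial_z+\sigma^2(\partial_z+1)^2\right]\varphi_{n-1},
\end{equation}
with $\varphi_{-1}=0$, which are regular in the half-plane. Note that \eref{eq:CK} gives no information yet about the limit $\sigma\to0$.

In the disc $|\sigma|<2$, these ODEs have a single singular point $\sigma=0$, which is regular singular with exponents $0$ and $n$. By the Frobenius method and induction, $\varphi_n$ is a polynomial in $z$ whose coefficients are holomorphic for $|\sigma|<2$. We expand these coefficients in powers of $\sigma=x/p$ and rearrange \eref{eq:Taylor} into the formal series
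\begin{equation}\label{eq:formal}
 \hat\psi=\sum_{k=0}^\infty x^kA_k(p,z).
\end{equation}
Each $A_k$ belongs to the space $\mathcal F$ of formal Laurent series in $p$ whose coefficients are polynomials in $z$, and it has a pole of order at most $k$. With $A_{-1}=A_{-2}=0$, equation \eref{eq:main} becomes
\begin{equation}\label{eq:recA}\fl
 2\partial_u(k+\partial_z)A_k+\left[(k-1+\partial_z)(k+\partial_z)-\lambda\right]A_{k-1}-(k-1+\partial_z)^2A_{k-2}=0.
\end{equation}

We claim that
\begin{equation}\label{eq:L}
 \partial_zA_k=L_k(w),\quad\textrm{where $L_k$ is a polynomial of degree at most $k$.}
\end{equation}
To see this, note that the kernel of $\partial_u$ in $\mathcal F$ consists of the constants, since $n-\partial_z$ is injective on polynomials for $n\ne0$. This settles the case $k=0$. For $k\ge1$, we apply $\partial_z$ to \eref{eq:recA}. By induction, $\partial_u(k+\partial_z)\partial_zA_k$ is a polynomial in $w$ of degree at most $k-1$. Hence $(k+\partial_z)\partial_zA_k$ is one of degree at most $k$. The operator $k+\partial_z$ is bijective on such polynomials and injective on $\mathcal F$, which proves \eref{eq:L}.

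It follows that
\begin{equation}\label{eq:Ak}
 A_k=b_k(p)-\Lambda_k(w),\quad\Lambda_k(w):=\int_0^wL_k(w')\,\dd w',
\end{equation}
with Laurent series $b_k$ that do not depend on $z$. They satisfy
\begin{equation}\label{eq:recb}
 2k\,\partial_ub_k+[k(k-1)-\lambda]b_{k-1}-(k-1)^2b_{k-2}=\textrm{constant},
\end{equation}
because the left-hand side is independent of $z$ and, by \eref{eq:recA}, a polynomial in $w$.

If $n$ is the smallest index with $L_n\ne0$, the same induction shows that $L_n$ is constant and that $\deg L_k\le k-n$. Then $\partial_z\hat\psi$ is of order $p^n$, and its coefficient of $p^n\sigma^n$ is $L_n$. Consequently, $n$ is exactly the order of the first violated regularity condition, and all conditions hold if and only if all $L_k$ vanish.

\section{Logarithmic singularities\label{sec:log}}

In order to relate the formal series to the actual solution at $\Scri^+$, we study the discontinuity across the negative $\sigma$-axis,
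\begin{equation}\label{eq:chi}
 \chi(p,z):=\frac{\psi(p,z+\ii\pi)-\psi(p,z-\ii\pi)}{2\pi\ii}.
\end{equation}
According to \eref{eq:Ak}, its formal series is $\sum_k(-p\ee^z)^k\bar L_k(w)$, where
\begin{equation}\label{eq:Lbar}
 \bar L_k(w):=\frac1{2\pi\ii}\int_{w-\ii\pi}^{w+\ii\pi}L_k(w')\,\dd w'=:\sum_{d=0}^kq_{kd}w^d.
\end{equation}
In terms of the formal power series $X(x,y):=\sum_{k,d}q_{kd}x^{k-d}y^d=:\sum_mx^mX_m(y)$, this says that
\begin{equation}\label{eq:chiX}\fl
 \chi(p,z)=X(x,y)\quad\textrm{with}\quad x=-p\ee^z,\quad y=xw=\ee^z[1+pz+p\ln(1-p)].
\end{equation}

We show that $X$ converges. The coefficient of $p^n$ on the right-hand side of \eref{eq:chiX} is $(-\ee^z)^nX_n(\ee^z)$ plus finitely many derivatives of $X_0,\dots,X_{n-1}$, multiplied by polynomials in $\ee^z$ and $z$. On the left-hand side, it is a polynomial in $z$ with coefficients that are holomorphic for $|\ee^z|<2$. By induction, every $X_n$ converges for $|y|<2$, and the coefficients agree as functions. Now $(p,z)\mapsto(x,\ln y)$ is a holomorphic change of coordinates near $\{0\}\times[-\ii\pi,\ii\pi]$. By \eref{eq:CK}, $\chi$ is holomorphic there, and we have just seen that its Taylor coefficients with respect to $x$ are the $X_m(y)$. Cauchy's estimate gives $|X_m(y)|\le C^{m+1}$ for $|y|=1$, and hence
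\begin{equation}\label{eq:q}
 |q_{kd}|\le C^{k-d+1}.
\end{equation}
Thus $X$ is holomorphic for $|x|<1/C$, $|y|<1$. Since $z\ee^z\to0$ as $\re z\to-\infty$ with $\im z$ bounded, formula \eref{eq:chiX} extends $\chi$ to a bounded holomorphic function for $\re z\le\ln\frac34$, $|\im z|\le1$ and $p$ in a \emph{fixed} disc.

We can now reconstruct $\psi$ from its discontinuity with the classical Cauchy--Heine integral (see, e.g.,~\cite{Balser}). The result will be
\begin{equation}\label{eq:rep}\fl
 \psi=H(p,\sigma)-\int_0^{1/2}\frac{X\big(-p\xi,\ \xi[1+p\ln\xi+p\ln(1-p)]\big)}{\xi+\sigma}\,\dd\xi,
\end{equation}
with a function $H$ that is holomorphic near $p=\sigma=0$. The numerator is $\chi(p,\ln\xi)$. For $0<|\sigma|<\frac12$, the integral extends beyond $|\arg\sigma|=\pi$ by bending the path, and it grows at most logarithmically as $\sigma\to0$. By the residue theorem, the second term in \eref{eq:rep} has the same discontinuity as $\psi$. Let us take \eref{eq:rep} as the definition of $H=\sum_np^nH_n(\sigma)$. Then each $H_n$ is single-valued and bounded by a power of $|\ln\sigma|$, and therefore holomorphic for $|\sigma|<\frac12$. On the circle $|\sigma|=\frac14$, we obtain $|H_n|\le C^{n+1}$ from \eref{eq:CK} and Cauchy's estimate. The maximum principle extends this bound to the disc, so $H$ is holomorphic as claimed.

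Together, \eref{eq:CK} and \eref{eq:rep} define a holomorphic solution of \eref{eq:main} in a neighbourhood of
\begin{equation}
 \D:=\left\{|p|\le\eps,\ \re z\le\ln\textstyle\frac32,\ |\im z|\le\pi\right\}
\end{equation}
for some $\eps>0$. The real points with $p>0$, $z\le0$ form the future domain of dependence of $\{t=0,\ R\ge1/\eps\}$. By uniqueness, our function is the physical solution there.

Moreover, for every $K\ge0$, we have
\begin{equation}\label{eq:asym}
 \psi=\sum_{k=0}^Kx^kA_k+O\big(|\sigma|^{K+1/2}\big)\quad\textrm{uniformly on}\ \D.
\end{equation}
Indeed, the numerator in \eref{eq:rep} is a finite combination of terms $\xi^k\ln^m\xi$, with coefficients holomorphic in $p$, plus a remainder $O(|\xi|^{K+1/2})$. Each of these terms contributes $\sigma^k$ times a polynomial in $z$, plus a holomorphic function. For the remainder, we use
\[
 \frac1{\xi+\sigma}=\sum_{k=0}^K\frac{(-\sigma)^k}{\xi^{k+1}}+\frac{(-\sigma)^{K+1}}{\xi^{K+1}(\xi+\sigma)}
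\]
on a path with $|\xi+\sigma|\ge(|\xi|+|\sigma|)/C$, and we obtain a polynomial in $\sigma$ plus $O(|\sigma|^{K+1/2})$. Taking Taylor coefficients in $p$ identifies the resulting expansion with \eref{eq:formal}. In particular, all $b_k$ converge for $0<|p|\le\eps$.

The expansion propagates along $\Scri^+$ by a standard argument. In the null coordinates $u$ and $v=t+R_*$, we have $4\psi_{,uv}+V\psi=0$, and so
\begin{equation}\label{eq:Goursat}\fl
 \psi(u,v)=\psi(u_0,v)+\psi(u,v_0)-\psi(u_0,v_0)-\frac14\int_{u_0}^u\int_{v_0}^vV\psi\,\dd v'\,\dd u'.
\end{equation}
We take $u_0$ in the range covered by \eref{eq:asym}, $v_0$ large, and $u\ge u_0$ in a bounded interval. As $V=O(v^{-2})$, Gronwall's inequality gives $\psi=O(\ln v)$, and then $\psi(u,v)-\psi(u_0,v)$ converges uniformly as $v\to\infty$. We extend $b_0$ such that $\psi-A_0\to0$, and the other $b_k$ by integrating \eref{eq:recb}. The difference $\Delta=\psi-\sum_{k\le K}x^kA_k$ tends to zero and satisfies $4\Delta_{,uv}+V\Delta=O(v^{-K-3/2})$. Integration from $v=\infty$ gives
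\[
 \sup_u|\Delta|\le Cv^{-K-1/2}+C\int_v^\infty v'^{-2}\sup_u|\Delta|\,\dd v',
\]
and hence $\Delta=O(v^{-K-1/2})$. At every point of $\Scri^+$ in our domain, we thus have the asymptotic expansion
\begin{equation}\label{eq:phg}\fl
 \psi\sim\sum_{k=0}^\infty\sum_{m=0}^{k+1}a_{km}(u)\,x^k\ln^mx,\qquad
 a_{km}(u)=\frac{(-1)^{m-1}}{m!}L_k^{(m-1)}(u)\quad\textrm{for}\ m\ge1.
\end{equation}

Two further consequences can be read off. By \eref{eq:asym} with $K=0$, the function $\psi-L_0\ln(1-\tau)$ is bounded for $0\le\tau<1$ and $\rho$ in a fixed complex disc, so Cauchy's estimate applies to it uniformly in $\tau$. If all $L_k$ vanish, then $X=0$ and $\psi=H$. We collect what has been proved.

\begin{theorem}\label{thm:rep}
For every $l$ and all data that are analytic at $\rho=0$, the solution has the representation \eref{eq:rep} near $I^+$, with $H$ and $X$ holomorphic at the origin. Moreover, the following statements hold.
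\begin{enumerate}
\item For some $\rho_0>0$, the series $\sum_n\rho^n\psi_n(\tau)$ converges to $\psi$, uniformly for $|\rho|\le\rho_0$ and $0\le\tau<1$.
\item If all regularity conditions are satisfied, then $\psi$ extends analytically to a neighbourhood of $I^+$.
\item If the first violated condition has order $n$, then the leading singular term is $c\rho^n(1-\tau)^n\ln(1-\tau)$, with the same constant $c=4^nL_n\ne0$ for all $0<\rho\le\rho_\mathrm{max}$.
\end{enumerate}
\end{theorem}

\section{Simple formal solutions\label{sec:formal}}

The average in \eref{eq:Lbar} annihilates the functions $\ee^{jw}$ with integer $j\ne0$. This leads us to consider, for fixed $j$, the formal solution $\ee^{ju}\sum_kh_k(j)x^k$ of \eref{eq:main}, where
\begin{equation}\label{eq:rech}\fl
 2jk\,h_k+[k(k-1)-\lambda]h_{k-1}-(k-1)^2h_{k-2}=0,\quad h_0=1,\quad h_k=0\ \textrm{for}\ k<0.
\end{equation}
In this section, constants may depend on $j$.

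For large $k$, we write $h_k=\eta_k\Gamma(k+2j)(-2j)^{-k}$, so that
\[
 (k+1)(k+2j)\eta_{k+1}=[k(k+1)-\lambda]\eta_k+\frac{2jk^2}{k+2j-1}\eta_{k-1}.
\]
The differences $d_k=\eta_k-\eta_{k-1}$ then satisfy
\begin{equation}\label{eq:dk}
 |d_{k+1}|\le Ck^{-1}|d_k|+Ck^{-2}|\eta_k|.
\end{equation}
For large $k$, the quantity $|\eta_k|+|d_k|$ grows by at most a factor $1+2Ck^{-2}$ in each step, so it is bounded. By \eref{eq:dk}, $\sum_k|d_k|$ is then finite, and we obtain
\begin{equation}\label{eq:S}
 h_k(j)=[S_j+o(1)]\,\Gamma(k+2j)(-2j)^{-k}
\end{equation}
with a constant $S_j$, which is essentially a Stokes multiplier of the radial equation. If $S_j=0$, then $|\eta_k|\le T_k:=\sum_{i>k}|d_i|$, and summing \eref{eq:dk} gives $T_k\le CT_{k-1}/k$. In that case, $|h_k|\le C^{k+1}$, and the formal solution converges.

We need to know that this rarely happens. To this end, we look at the monodromy in the complex $R$-plane, a familiar tool in black hole perturbation theory~\cite{Castro}. Let $j>0$, and suppose that $S_j=0$ or $S_{-j}=0$. Since $\ee^{jR_*}=\ee^{jR}(R-1)^j$ is single-valued, the radial equation for $\psi=\ee^{\pm jt}R\phi(R)$,
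\begin{equation}\label{eq:radial}
 -\big(R(1-R)\phi'\big)'+\frac{j^2R^3}{1-R}\phi=\lambda\phi,
\end{equation}
then has a nonzero solution $\phi_\infty$ that is single-valued for large $|R|$. The finite singular points are $R=0$, with exponents $0,0$, and $R=1$, with exponents $\pm j$. Their monodromy matrices $M_0$ and $M_1$ are unipotent, and $M_0\ne1$.

We also have $M_1\ne1$. For this, we put $y=R-1$, $n=2j$ and $\phi=\ee^{jR}y^j\gamma$, which turns \eref{eq:radial} into
\[
 \mathcal P\gamma:=\big(y(1+y)\gamma'\big)'+n(1+y)^2\gamma'+[n(1+y)-\lambda]\gamma=0.
\]
The operator $\mathcal P$ preserves power series, and
\[\fl
 -\mathcal Py^{-k}=k(n-k)y^{-k-1}+\big[k(n-k)+n(k-1)+k+\lambda\big]y^{-k}+n(k-1)y^{-k+1}.
\]
So it also preserves the span of $y^{-1},\dots,y^{-n}$, where its matrix is strictly diagonally dominant by columns and hence invertible. If $M_1=1$, there would be a solution $\gamma$ with a pole of order $n$, and its principal part would lie in the kernel of this matrix, which is impossible.

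With suitably chosen loops, $M_0M_1\phi_\infty=\phi_\infty$, that is, $(M_1-1)\phi_\infty=(M_0^{-1}-1)\phi_\infty$. If this vector vanishes, then $\phi_\infty$ is fixed by both matrices. Otherwise the vector itself is fixed by both, as $(M_1-1)^2=(M_0^{-1}-1)^2=0$. In either case, \eref{eq:radial} has a nonzero solution $\phi$ that is analytic on $[0,1]$ and vanishes at $R=1$. We choose it real with $\int\phi^2=1$, where all integrals are over $[0,1]$. Integration by parts gives
\[\fl
 \lambda=\int\left[R(1-R)\phi'^2+\frac{j^2R^3}{1-R}\phi^2\right]\ge-2j\int R^2\phi\phi'=2j\int R\phi^2.
\]
In particular, $\lambda>0$, so $\lambda\ge2$. With the Cauchy--Schwarz inequality, we further obtain
\[\fl
 1-\frac\lambda j\le\int(1-2R)\phi^2=-2\int R(1-R)\phi\phi'\le2\sqrt\lambda\sqrt{\frac\lambda{2j}}.
\]
This is impossible for $j\ge3\lambda^2$, because $\frac16+\sqrt{2/3}<1$.

It remains to look at $j=1$, where \eref{eq:radial} can be written as
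\[\fl
 (\mathcal Q-\lambda-2)\phi=(R^2+R-1)\phi,\qquad\mathcal Q\phi:=-\big(R(1-R)\phi'\big)'+\frac\phi{1-R}.
\]
The symmetric operator $\mathcal Q$ acts triangularly on the polynomials that vanish at $R=1$, and these are dense in $L^2(0,1)$. It therefore has a complete orthogonal system of polynomial eigenfunctions, with eigenvalues $m(m+1)$, $m\ge1$. For $l\ge1$, the number $m(m+1)-\lambda-2$ is a nonzero even integer. Hence the left-hand side has norm at least $2$, while the right-hand side has norm at most $1$. This contradiction completes the proof of the following lemma.

\begin{lemma}\label{lem:S}
For every $l$, we have $S_j\ne0$ if $|j|=1$ or $|j|\ge3l^2(l+1)^2$. For each of the finitely many $j$ with $S_j=0$, the coefficients $h_k(j)$ grow at most geometrically.
\end{lemma}

\section{Convergence and divergence at null infinity\label{sec:div}}

The outgoing radiation is described by the news function
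\begin{equation}
 \News(p):=\psi_{,t}\big|_{\Scri^+}=\partial_uA_0=\partial_ub_0-L_0,
\end{equation}
which is holomorphic for $|p|\le\eps$ and vanishes at $p=0$. For integer $j\ne0$, the function $\ee^{-ju}=\ee^{j/p}(1/p-1)^j$ is single-valued, and we can define
\begin{equation}\label{eq:N}
 N_j:=\frac1{2\pi\ii}\oint_{|p|=\eps}\ee^{-ju}\News\,\dd u,\qquad\dd u=\frac{\dd p}{p^2(1-p)}.
\end{equation}
Since $\oint\ee^{-ju}\dd u=0$, the same integral converts \eref{eq:recb} into the recursion in \eref{eq:rech}. Thus
\begin{equation}\label{eq:beta}
 \frac1{2\pi\ii}\oint_{|p|=\eps}\ee^{-ju}b_k\,\dd u=\frac{N_j}jh_k(j).
\end{equation}
Our aim is to compare these numbers with the Laplace transforms
\begin{equation}
 c_k(s):=\sum_{d=0}^kd!\,q_{kd}s^{-d-1}
\end{equation}
of the polynomials $\bar L_k$. In the following estimates, the constants do not depend on $j$ or $k$.

For small complex $x\ne0$, let $p_0=-\eps x/|x|$, $z_0=\ln(-x/p_0)$ and $w_0=w(p_0,z_0)$. Let $\mathcal C$ be the path in $\D$ on which $x$ is fixed while $p$ runs anticlockwise around the origin, from $p_0$ back to $p_0$. Along this path, $z$ goes from $z_0+\ii\pi$ to $z_0-\ii\pi$, and $w$ goes from $w_0-\ii\pi$ to $w_0+\ii\pi$. We consider
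\begin{equation}\label{eq:G}\fl
 G_j(x):=\frac1{2\pi\ii}\int_{\mathcal C}\ee^{-jw}\psi\,\dd w+(-1)^j\int_0^{w_0}\ee^{-jw}X(x,xw)\,\dd w.
\end{equation}
On both paths $|w|\le\ln(1/|x|)+C$, so $G_j$ is defined for $0<|x|\le x_0$, with $x_0$ independent of $j$.

If we move the base point $p_0$ slightly at fixed $x$, then the first term in \eref{eq:G} changes by $-(-1)^j\ee^{-jw_0}\chi(p_0,z_0)\,\dd w_0$. By \eref{eq:chiX}, this cancels the change of the second term. Locally we may therefore keep $p_0$ constant, which shows that the single-valued function $G_j$ is holomorphic. In addition,
\[
 |G_j(x)|\le C^{|j|}|x|^{-|j|}\ln(1/|x|).
\]
Hence $G_j$ is meromorphic at $x=0$, and Cauchy's estimate on $|x|=x_0$ bounds its Laurent coefficient of order $k\ge0$ by $C^{k+|j|}$.

We can compute this coefficient from the asymptotic expansion of \eref{eq:G}, using \eref{eq:asym} and $X(x,xw)=\sum_kx^k\bar L_k(w)$. Since $\ee^{-jw}=x^j\ee^{-ju}$, the contribution of $b_k$ is given by \eref{eq:beta}. For the contribution of $\Lambda_k$, we have
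\[\fl
 \frac1{2\pi\ii}\int_{w_0-\ii\pi}^{w_0+\ii\pi}\ee^{-jw}\Lambda_k\,\dd w=(-1)^j\left[\int_0^{w_0}\ee^{-jw}\bar L_k\,\dd w-c_k(j)\right],
\]
because both sides have the same derivative with respect to $w_0$ and vanish as $jw_0\to+\infty$. The integral on the right cancels against the second term in \eref{eq:G}. So the coefficient of $x^k$ is $N_jh_{k-j}(j)/j+(-1)^jc_k(j)$, and we arrive at
\begin{equation}\label{eq:key}
 \left|N_jh_{k-j}(j)+(-1)^jj\,c_k(j)\right|\le C^{k+|j|}.
\end{equation}

Now we undo the average \eref{eq:Lbar}. It is injective on polynomials and multiplies $\ee^{sw}$ by $\sin(\pi s)/(\pi s)$, so that
\begin{equation}
 L_k(w)=\frac1{2\pi\ii}\oint_{|s|=1/2}\frac{\pi s}{\sin\pi s}\,\ee^{sw}c_k(s)\,\dd s.
\end{equation}
We enlarge the circle to $|s|=J+\frac12$ with an integer $J\ge1$. The residue at $s=j$ is $(-1)^jj\,\ee^{jw}c_k(j)$. On the new circle, $1/\sin\pi s$ is bounded independently of $J$, and \eref{eq:q} together with $d!\le k!/(k-d)!$ gives $|c_k(s)|\le C\ee^{CJ}k!\,J^{-k}$. In combination with \eref{eq:key}, this yields our central estimate,
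\begin{equation}\label{eq:central}\fl
 \Bigg|L_k(w)-\sum_{0<|j|\le J}N_j\,h_{k-j}(j)\,\ee^{jw}\Bigg|\le C^J\ee^{(J+1)|w|}\left(C^k+k!\,J^{-k}\right),
\end{equation}
valid for all $k\ge0$, $J\ge1$ and complex $w$. There are two cases to discuss.

In the first case, $N_jS_j=0$ for all $j$. By Lemma~\ref{lem:S}, only finitely many $j$ then contribute to the sum in \eref{eq:central}, and their terms grow at most geometrically. With $J=k$, we obtain $|L_k(w)|\le C^{k+1}$ for $|w|\le1$. Therefore $\sum_kx^kL_k(w)$ is a convergent power series in $x$ and $xw$, and hence in $p$, $\sigma$ and $\sigma z$. Its integral with respect to $z$, taken from $0$ at fixed $p$ and $\sigma$, has the form $zH_2(p,\sigma,\sigma z)$ with $H_2$ holomorphic at the origin. By \eref{eq:L}, the Taylor coefficients in $p$ of $H_1:=\psi-zH_2$ contain no logarithms. As for $H$ in Sec.~\ref{sec:log}, Cauchy's estimate on a small circle $|\sigma|=\mathrm{constant}$ and the maximum principle show that $H_1$ is holomorphic near $p=\sigma=0$.

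In the second case, there is a first $j$ in the sequence $1,-1,2,-2,\dots$ with $N_jS_j\ne0$. By \eref{eq:S}, its term in \eref{eq:central} is asymptotic to $N_jS_j\Gamma(k+j)(-2j)^{j-k}\ee^{jw}$. We choose $J=3|j|$. The earlier terms grow at most geometrically. The later terms and the right-hand side of \eref{eq:central} are smaller than the $j$th term by at least a factor $O(k^{-2})$. All of this is locally uniform in $w$, so the asymptotic relation can be differentiated. In view of \eref{eq:phg}, we have established the following alternative.

\begin{theorem}\label{thm:div}
Let $l$ be arbitrary, and let the data be analytic at $\rho=0$.
\begin{enumerate}
\item If $N_jS_j=0$ for all integers $j\ne0$, then
\[
 \psi=H_1(p,\sigma)+H_2(p,\sigma,\sigma\ln\sigma)\ln\sigma
\]
with $H_1$ and $H_2$ holomorphic at the origin. In particular, the expansion \eref{eq:phg} converges absolutely to $\psi$ near $I^+$.
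\item Otherwise, let $j$ be the first number in the sequence $1,-1,2,-2,\dots$ with $N_jS_j\ne0$. Then, for every $m\ge1$ and every $u$,
\begin{equation}\label{eq:growth}\fl
 a_{km}(u)=N_jS_j\,\frac{(-j)^{m-1}}{m!}\,\ee^{ju}\,\frac{\Gamma(k+j)}{(-2j)^{k-j}}\,[1+o(1)]\quad\textrm{as}\ k\to\infty.
\end{equation}
Hence the power series multiplying $\ln^mx$ has radius of convergence zero, at every point of $\Scri^+$.
\end{enumerate}
\end{theorem}

The choice of $x$ as expansion parameter is not essential. After multiplication by $x$, the expansion \eref{eq:phg} is a power series in $x$ and $x\ln x$, and convergence of such a series is unaffected if $x$ is multiplied by a nonvanishing analytic function. The criterion thus applies equally to the expansion in $1-\tau$ and $\ln(1-\tau)$ at fixed $\rho>0$.

Which case is the generic one? To answer this, we express $N_j$ for $j>0$ through the initial data. As $\psi$ and $j^{-2}\psi_{,tt}$ have the same $N_j$, it suffices to treat solutions that are $O(p^2)$ at the cylinder. By \eref{eq:asym} and the Schwarz lemma, these and their time derivatives are $O(|p|^2)$ uniformly on $\D$.

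On a half-plane $\re R_*\ge\kappa$ with large $\kappa$, the radius $R$ is a holomorphic function of $R_*$, with $R/R_*\to1$ at infinity. There, the equation
\[\fl
 Z(R_*)=1+\frac1{2j}\int_{R_*}^{R_*+\ii\infty}\big(\ee^{2j(R_*'-R_*)}-1\big)V(R_*')Z(R_*')\,\dd R_*'
\]
can be solved by contraction. It gives a holomorphic function $Z=1+O(1/\re R_*)$ with bounded derivative, such that $Y_j=\ee^{jR_*}Z$ satisfies $Y_{j,R_*R_*}=(j^2+V)Y_j$. The points with real $t\ge0$ and $\re R_*\ge\kappa+t$ lie in $\D$, and $\psi=O(|u|^{-2})$ there. By Cauchy's theorem, \eref{eq:wave} and two integrations by parts,
\[
 \int_{\re R_*=\kappa+t}\ee^{-jt}Y_j(\psi_{,t}+j\psi)\,\dd R_*
\]
is independent of $t$. As $t\to\infty$, it tends to $\int_{\re(-u)=\kappa}\ee^{-ju}(\News+jA_0)\,\dd(-u)$ by dominated convergence. In the plane of $1/p$, we close this contour with large arcs on the left, where $|\ee^{-ju}|\le\ee^{j\kappa}$, and we obtain $4\pi\ii N_j$. Consequently,
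\begin{equation}\label{eq:data}
 N_j=\frac1{4\pi\ii}\int_{\kappa-\ii\infty}^{\kappa+\ii\infty}Y_j\,(\psi_{,t}+j\psi)\big|_{t=0}\,\dd R_*.
\end{equation}

This linear functional is not identically zero. For the data $\psi=0$, $\psi_{,t}=(1-1/R)(R-c)^{-3}$, the right-hand side is $(4\pi\ii)^{-1}\int Y_j(R-c)^{-3}\dd R$, along a contour to the right of $c$, which is an entire function of $c$. Moving the contour to a fixed position shows that it equals $\frac14Y_{j,RR}(c)+O(1)$ as $c\to+\infty$, and this is unbounded. Hence it is nonzero for some $c<0$, where the data are admissible.

Since $S_1\ne0$, we conclude that, for every $l$ and all data outside the hyperplane $N_1=0$,
\begin{equation}\label{eq:generic}
 a_{k1}(u)=-2N_1S_1\,\ee^u\,(-2)^{-k}\,k!\,[1+o(1)].
\end{equation}

\section{Solutions without singularities\label{sec:static}}

We now assume that the data are holomorphic for $|p|<\frac14$, i.e.\ for areal radii of modulus greater than $8M$. The inverse of the map $\rho\mapsto p$ in \eref{eq:FH} has positive Taylor coefficients, so it is sufficient that the data be holomorphic for $|\rho|<7-4\sqrt3\approx0.072$. Suppose that the first case of Theorem~\ref{thm:div} applies. Then $N_{-j}=0$ for all large $j$, by Lemma~\ref{lem:S}. We will deduce that $\News=0$.

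The first step is to invert the tortoise coordinate $\zeta=R+\ln(1-R)$, defined with the principal logarithm, on the domain
\[
 \Omega:=\{|\im\zeta|>3.1\}\cup\{\re\zeta<-4\}.
\]
For $\im\zeta>3.1$, the map $R\mapsto\zeta-\ln(1-R)$ is a contraction of the half-plane $\im R\ge3.1$. The same holds for the complex conjugate half-planes, and for $\re\zeta<-4$ and $\re R\le-4$. The fixed points agree on the overlaps and define a holomorphic function $R(\zeta)$ on $\Omega$, with $R/\zeta\to1$ at infinity. Moreover, $|R(\zeta)|>4$. This is clear for $\re\zeta<-4$, and for the remaining points it follows because $|R|\le4$, $\im R>0$ would imply
\[
 \im\zeta\le\im R-\arcsin\frac{\im R}5\le4-\arcsin\frac45<3.1.
\]
Hence $V$ and the initial data are holomorphic on $\Omega$, and $V=O(|\zeta|^{-2})$.

Next we show that the radiation field $\partial_u\News$ of the solution $\psi_{,tt}$, evaluated at $p=1/R(\zeta)$ for large $|\zeta|$, continues to all of $\Omega$. Note that $\Omega$ is invariant under translations to the left. For $\zeta\in\Omega$ and $0\le\xi\le\eta$, we consider the point with tortoise coordinate $\zeta-\frac12(\xi+\eta)$ and time $t=\frac12(\xi-\eta)$. The wave equation becomes
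\[
 4\Phi_{,\xi\eta}=V\big(\zeta-\textstyle\frac12(\xi+\eta)\big)\,\Phi.
\]
We solve it with the Cauchy data of $\psi_{,tt}$ on $\xi=\eta$. Picard iteration shows that $\Phi$ is holomorphic in the parameter $\zeta$. If $\zeta$ is restricted to a compact set and $B$ is large, then the points with $\xi\ge B$ lie in $\D$, with $p=1/R(\zeta-\xi)$, and $\Phi=\psi_{,tt}$ there by uniqueness. In particular, $\Phi(B,\eta)$ converges uniformly as $\eta\to\infty$. For $0\le\xi\le B\le\eta$, we have
\[\fl
 \Phi(\xi,\eta)=\Phi(B,\eta)+\Phi(\xi,B)-\Phi(B,B)-\frac14\int_\xi^B\int_B^\eta V\Phi\,\dd\eta'\,\dd\xi'.
\]
Since $V=O(\eta'^{-2})$, Gronwall's inequality shows that $\Phi$ is bounded. Hence $\Phi(0,\eta)$ converges, locally uniformly in $\zeta$, to a holomorphic function $F(\zeta)$ on $\Omega$. Far out near the negative real axis, $F=\partial_u\News$. By the identity theorem, this holds for all large $\zeta\in\Omega$, and so $F=O(|\zeta|^{-2})$.

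For real $s$ and large $\kappa$, we now define
\[
 E(s):=\int_{-\kappa-\ii\infty}^{-\kappa+\ii\infty}\ee^{-s\zeta}F(\zeta)\,\dd\zeta.
\]
Closing the contour on the left gives $E(s)=0$ for $s\le0$. If $s=j$ is a positive integer, then $\ee^{-j\zeta}=(-1)^j\ee^{ju}$ is a single-valued function of $1/p=R(\zeta)$. In the plane of $1/p$, we can close the contour with large arcs on the right, where $|\ee^{-j\zeta}|\le\ee^{j\kappa}$. Thus $E(j)$ is a multiple of $N_{-j}$, and it vanishes for all $j\ge j_0$, say.

For $s>0$, we can also deform the contour into the boundary of the half-strip $\re\zeta\ge-\kappa$, $|\im\zeta|\le3.12$. This continues $E$ holomorphically to $\re s>0$, with
\[
 |E(s)|\le C\exp\big(\kappa\,\re s+3.12\,|\im s|\big).
\]
Carlson's theorem~\cite[Sec.~5.81]{Titchmarsh} states that a function which is holomorphic for $\re s\ge0$, is $O(\ee^{\beta|s|})$ with some $\beta<\pi$, and vanishes at $s=0,1,2,\dots$ is identically zero. As $3.12<\pi$, it applies to $\ee^{-\kappa s}E(s+j_0)$. So $E$ vanishes for all real $s$, and $F=0$ by Fourier inversion. Hence $\News$ is constant, and $\News(0)=0$ gives $\News=0$. Conversely, $\News=0$ obviously implies that all $N_j$ vanish.

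Suppose, finally, that all regularity conditions are satisfied. Then all $L_k$ vanish, which excludes \eref{eq:growth}. Therefore $\News=0$, and $b_0$ is constant. If $b_0,\dots,b_{k-1}$ are constant, then \eref{eq:recb} gives $\dd b_k/\dd p=c/[p^2(1-p)]$ with a constant $c$. The right-hand side has residue $c$ at $p=0$, so $c=0$. Thus all $A_k=b_k$ are constant, and \eref{eq:recA} reduces to $[k(k+1)-\lambda]b_k=k^2b_{k-1}$, which leaves only $b_l$ free. By Theorem~\ref{thm:rep}, $\psi=\sum_kb_kx^k$ near $I^+$. It is therefore a multiple of the static solution
\begin{equation}\label{eq:static}
 \psi=R\,Q_l(2R-1),
\end{equation}
where $Q_l$ is the Legendre function of the second kind. By analytic continuation, the same is true of the initial data. Up to normalisation, the functions \eref{eq:static} are the test solutions of~\cite{FH2017,FH2018}, and they are analytic at $x=0$. This proves our last theorem.

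\begin{theorem}\label{thm:static}
Let $l$ be arbitrary, and let the data be holomorphic for $|p|<\frac14$.
\begin{enumerate}
\item The expansion \eref{eq:phg} converges near $I^+$ if and only if $\News=0$. For every other solution, it diverges as in \eref{eq:growth}.
\item All regularity conditions at $I^+$ are satisfied if and only if the data coincide, for $|p|<\frac14$, with those of a multiple of \eref{eq:static}.
\end{enumerate}
\end{theorem}

As an illustration, we take the data $\psi=\rho(\rho+1)$, $\psi_{,\tau}=0$ with $l=2$ from~\cite[Sec.~6]{FH2018}. Here $\psi_0=0$, and $\psi_1$ solves
\[
 (1-\tau^2)\ddot\psi_1+2(1-\tau)\dot\psi_1+6\psi_1=0,\quad\psi_1(0)=1,\quad\dot\psi_1(0)=0.
\]
Its Wronskian with the solution $\tau(1-\tau)$ is $(1+\tau)^{-2}$, which gives $\psi_1(1)=-\frac14$. The radiation field $-\frac14\rho+O(\rho^2)$ is not constant, so these polynomial data lead to a divergent expansion at every point of $\Scri^+$.

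Some assumption on the radius of convergence is necessary in both parts of Theorem~\ref{thm:static}. The vector field \eref{eq:du} vanishes at $p=0$, so its flow can be followed for the complex time $2\pi\ii$ if $|p|$ is small. Let $\mathcal T$ denote composition with this map. Both $\mathcal T$ and the shift $z\mapsto z+2\pi\ii$ preserve $x$ and map solutions to solutions. Starting from any solution with $\News\ne0$, such as the example above, we define
\begin{equation}\label{eq:sharp}
 \psi^\sharp(p,z):=(\mathcal T\psi)(p,z+2\pi\ii)-\psi(p,z).
\end{equation}
By \eref{eq:CK}, this is a solution whose data are analytic at $p=0$. The two operations shift $w$ by $2\pi\ii$ and $-2\pi\ii$, respectively, so the terms $\Lambda_k(w)$ cancel. The formal series of $\psi^\sharp$ is $\sum_kx^k(\mathcal Tb_k-b_k)$, which contains no logarithms, and $\psi^\sharp$ is analytic at $I^+$ by Theorem~\ref{thm:rep}.

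On the other hand, if $\News=cp^n+\dots$ with $c\ne0$ and $n\ge1$, then $\psi^\sharp$ has the news $\mathcal T\News-\News=2\pi\ii\,nc\,p^{n+1}+\dots\ne0$. Its real or imaginary part is thus a real radiating solution, and the time derivatives of that solution are linearly independent. For every $l$ and sufficiently small $\rho_\mathrm{max}$, we obtain infinitely many independent radiating solutions that are analytic on the closed domain $0\le\tau\le1$, $0\le\rho\le\rho_\mathrm{max}$.

\section{Discussion\label{sec:discussion}}

For analytic data on a Schwarzschild background, the hierarchy of transport equations on the cylinder determines each mode of the wave as a convergent series, all the way to $\Scri^+$. The rearrangement of this series in powers of $1/R$ and $\ln R$ is, in general, only asymptotic. The estimate \eref{eq:central} identifies the reason: at large order, the logarithmic coefficients reproduce the divergent outgoing solutions with time dependence $\ee^{ju/2M}$, weighted with the integrals $N_j$ of the news. In physical units, the generic behaviour \eref{eq:generic} corresponds to terms proportional to $\ee^{u/2M}\,k!\,(-M/R)^k\ln R$.

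The conjecture of~\cite{FH2017} holds, for all $l$, if the data are power series in $1/R$ that converge for $R>8M$, and it fails for general analytic data. In particular, nonstatic data that are entire in $\rho$, like the polynomial and trigonometric data in~\cite{FH2018}, can never satisfy all regularity conditions. We do not claim that the constant $8M$ is optimal.

Theorem~\ref{thm:rep} can also be compared with the numerical findings in~\cite{FH2018}. For the two $l=1$ solutions in Fig.~3 of that paper, the first violated conditions in its Table~1 have orders $3$ and $4$. The first value agrees with the exponent inferred there from the Chebyshev coefficients. For the second solution, the exponent $5$ was inferred, whereas the tabulated conditions and Theorem~\ref{thm:rep} imply a leading term $(1-\tau)^4\ln(1-\tau)$. Presumably this term was too small to dominate at the resolution used.

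All our estimates are for fixed $l$. The obstructions carry over to solutions without symmetry by projection onto spherical harmonics: an expansion that converges uniformly on the sphere converges mode by mode, and a solution without logarithms has none in any mode. The convergence statements for infinitely many modes would require bounds that are uniform in $l$, which we have not derived. We also leave open whether $S_j$ actually vanishes for any of the finitely many values not covered by Lemma~\ref{lem:S}. Since the mechanism of divergence rests on the logarithm in the tortoise coordinate, we expect it to occur for other massless fields on spacetimes with nonzero mass as well.

\end{document}
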